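\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A BERNSTEIN INEQUALITY FOR FLAT BANDS]
{A BERNSTEIN INEQUALITY FOR FLAT BANDS\\
AND LANDAU LEVELS ON HYPERBOLIC SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

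\begin{abstract}
We study the $L^2$ eigenspaces of operators of Laplace type which commute with a projective action of the fundamental group of a compact, nonpositively curved good orbifold. We attach a complex characteristic variety to such an eigenspace, and prove that its dimension is at least $h/b$, where $h$ is the volume entropy and $-b^2$ is a lower bound for the curvature. Equality holds for the lowest Landau level on complex hyperbolic space and for harmonic forms on real hyperbolic space. We then apply the inequality to Schr\"odinger operators with arbitrary smooth periodic magnetic field and potential on real hyperbolic space of dimension at least three. There, a nonzero $L^2$ eigenfunction can satisfy no periodic linear differential equation except the consequences of the eigenvalue equation. Thus the mechanism that produces the Landau levels of the hyperbolic plane has no counterpart in higher dimensions. We do not decide whether flat bands of some other kind can occur.
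\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we prove a sharp lower bound for the local size of the $L^2$ eigenspaces of projectively periodic elliptic operators. We use it to show that Landau levels on real hyperbolic space are confined to dimension two.

Let $\Gamma\to X\to M$ be the universal orbifold cover of a compact good orbifold. Marcolli and Mathai \cite{MM} studied elliptic operators on $X$ which commute with a projective action of $\Gamma$, the main examples being Schr\"odinger operators in a periodic magnetic field. They showed that, for infinite $\Gamma$, every eigenvalue has infinite multiplicity. For Fuchsian groups and rational flux, they also showed that the spectrum is a locally finite union of closed intervals, some of which may be points. An eigenspace of such an operator is called a {\em flat band}. Flat bands are central to the quantum Hall effect, which on the hyperbolic plane is modelled on the Landau Hamiltonian \cite{CH}, \cite{CHMM}. One would therefore like to know when they occur.

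In Euclidean space without magnetic field they do not, by a theorem of Thomas \cite{Th}. His proof uses Floquet theory, which is unavailable for nonabelian $\Gamma$, and on general coverings eigenvalues do occur \cite{KOS}. For discrete operators, the method of \cite{BSV} has recently been developed by Bordenave \cite{Bo}, and by Nachmias \cite{Na}, who showed that regular hyperbolic tilings have no eigenfunctions. That method depends on the operator having finite range. For differential operators in negative curvature, the closest earlier results known to us are those of Mazzeo \cite{Maz} and Vasy--Wunsch \cite{VW}. They exclude eigenfunctions of superexponential decay.

The classical flat bands in negative curvature arise in the following way. One finds a first order operator with nonzero $L^2$ index, by the theorem of Atiyah \cite{At} or its twisted version \cite{Gr}, \cite{MM}, and a Weitzenb\"ock formula turns its kernel into an eigenspace. This gives the lowest Landau level and the zero modes of Aharonov and Casher \cite{AC}. Higher Landau levels, and the exactly solvable examples of Novikov and Veselov \cite{NV}, are obtained by applying differential operators to such kernels. In all of these cases the eigenfunctions are {\em overdetermined}: they satisfy a differential equation that does not follow from the eigenvalue equation.

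We measure overdetermination as follows. Suppose that $X$ has dimension $n$, curvature $-b^2\le K\le 0$ and volume entropy $h$, and let $\E$ be a flat band of an operator of Laplace type. At a generic point $x$, the leading Taylor terms of the elements of $\E$ define a subvariety $\Char_x(\E)$ of the null cone in $T_x^*X\otimes\C$. The more equations $\E$ satisfies, the smaller this variety is. Our main result, Theorem \ref{thm:main}, is
\[
\dim_\C \Char_x(\E)\ \ge\ \frac hb .
\]
By analogy with \cite{Be}, we call it a Bernstein inequality. It holds for every bundle, multiplier and energy, and for all smooth periodic lower order terms. No spectral gap is assumed.

The null cone has dimension $n-1$, and it is irreducible exactly when $n\ge3$. So if
\begin{equation}\label{eq:threshold}
n\ge 3\qquad\text{and}\qquad h>(n-2)\,b ,
\end{equation}
then $\Char_x(\E)$ is the whole cone. This applies to real hyperbolic space $\Hy^n$, $n\ge3$, where $h=n-1$ and $b=1$. For a scalar operator we conclude that $\E$ realizes every jet allowed by the equation, and hence that it is never overdetermined (Theorem \ref{thm:scalar}). The Landau levels of the complex hyperbolic plane, where $h=(n-2)b$, show that the inequality in \eqref{eq:threshold} has to be strict.

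This falls short of the full analogue of Thomas's theorem, which we state as a conjecture at the end of the paper. We exclude every overdetermined flat band, but not a flat band that satisfies no further equation. The Bethe--Sommerfeld and Ten Martini problems of \cite{MM} are not addressed here.

In section 1 we fix notation and recall a local Carleman estimate. In section 2 we show that a flat band contains about $\vol B_R$ independent sections concentrated in a ball of radius $R$. We then show that they vanish at its centre to order at most $e^{(b+\varepsilon)R}$. Playing dimension against vanishing order is an old device, and Bourgain and Klein \cite{BK} used it for the density of states in Euclidean space. Our Carleman estimate is related to those of \cite{DF}, \cite{Maz} and \cite{VW}; what we need in addition is the exact exponent $b$. In section 3 we construct the characteristic variety and prove the inequality. The construction uses differentiation with respect to a generic base point, an idea familiar from algebraic geometry, cf.\ \cite{EKL}. In section 4 we give the applications and the examples.

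\section{Preliminaries}

\subsection{Projectively periodic operators}
Throughout, $X$ is a complete simply connected Riemannian manifold of dimension $n\ge2$ with sectional curvature $-b^2\le K\le0$, where $b>0$. The group $\Gamma$ is a discrete cocompact group of isometries of $X$, and it may have torsion. Given a base point $x$, we write $r=d(x,\cdot)$ and $B_R=\{r<R\}$. The {\em volume entropy}
\[
h=\liminf_{R\to\infty}\frac1R\log\vol B_R
\]
does not depend on $x$. If $K\le-a^2$, then $h\ge(n-1)a$.

Let $\F\to X$ be a Hermitian vector bundle with a unitary connection $\nabla$. We assume that each $\gamma\in\Gamma$ lifts to a unitary automorphism $T_\gamma$ of $\F$ that preserves $\nabla$, and that $T_\gamma T_{\gamma'}=\sigma(\gamma,\gamma')T_{\gamma\gamma'}$ for a multiplier $\sigma$. We consider operators
\[
D=\nabla^*\nabla+D_1 ,
\]
where $D_1$ is a smooth differential operator of order at most one that commutes with all $T_\gamma$. We do not require $D$ to be self-adjoint. By cocompactness, the coefficients of $D_1$, the curvature of $\F$ and the covariant derivative of the curvature of $X$ are bounded. Solutions of $Du=0$ are smooth. They satisfy the Caccioppoli inequality
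\begin{equation}\label{eq:cacc}
\int\chi^2|\nabla u|^2\le C\int(\chi^2+|\nabla\chi|^2)|u|^2
\qquad\text{for real }\chi\in C_c^\infty(X).
\end{equation}

The basic example is a magnetic Schr\"odinger operator at energy $E$,
\[
D=(d+i\eta)^*(d+i\eta)+V-E ,
\]
where $\eta$ is a real $1$-form, and $d\eta$ and $V$ are smooth and $\Gamma$-invariant. The $T_\gamma$ are then the magnetic translations, cf.\ \cite{MM}.

\begin{defn*}
A {\em flat band} of $D$ is a nonzero closed subspace $\E\subset L^2(X,\F)$ that consists of solutions of $Du=0$ and is invariant under all $T_\gamma$.
\end{defn*}

Thus $\E$ may be a proper subspace of the $L^2$ kernel. We write $\|u\|$ for the $L^2$ norm on $X$, and $\|u\|_U$ for the $L^2$ norm on $U$. A section {\em vanishes to order $N$} at $x$ if it is $O(r^N)$ there.

\subsection{Geodesic spheres}

\begin{lemma}\label{lem:spheres}
Let $r_1>0$. On $\{r\ge r_1\}$ one has
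\[
0\le\Hess r\le b\coth(br)\,g,\qquad |\nabla\dv\nabla r|\le C(1+r).
\]
\end{lemma}

\begin{proof}
The first statement is the Hessian comparison theorem. Let $\nu=\nabla r$, and let $\mathsf H=\nabla\nu$ be the Hessian viewed as a symmetric endomorphism. Then $\dv\nabla r=\tr\mathsf H$, and
\[
\nabla_\nu\mathsf H+\mathsf H^2+\mathrm{Rm}(\cdot,\nu)\nu=0 .
\]
This bounds the radial derivative of $\tr \mathsf H$.

Now let $J$ be a vector field that is tangent to the spheres and commutes with $\nu$. Then $\nabla_\nu J=\nabla_J\nu=\mathsf HJ$, so $|J|$ is nondecreasing along rays. Put $Z=\nabla_J\mathsf H$. Differentiating the Riccati equation along $J$ gives
\[
\nabla_\nu Z=-Z\mathsf H-\mathsf HZ+O(|J|).
\]
Since $Z$ is symmetric and $\mathsf H\ge0$, the Hilbert--Schmidt norm satisfies $\partial_r|Z|^2\le C|J||Z|$. On the compact sphere $\{r=r_1\}$ we have $|Z|\le C|J|$. Hence $|Z|\le C(1+r)|J|$ on $\{r\ge r_1\}$. Finally $J(\tr\mathsf H)=\tr Z$, and every vector tangent to a sphere is a value of some such $J$.
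\end{proof}

\subsection{A local Carleman estimate}
We use the following estimate of Escauriaza and Vessella \cite{EV}; see \cite{NRT} for an explicit elliptic version. We apply it to the Laplacian in normal coordinates at $x$. There are constants $\rho_0,\alpha_0,C>0$ and a strictly increasing function $w=w(r)$, with $r/C\le w\le Cr$ on $[0,\rho_0]$, such that
\begin{equation}\label{eq:local}
\alpha\int w^{1-2\alpha}|\nabla f|^2+\alpha^3\int w^{-1-2\alpha}|f|^2
\le C\int w^{2-2\alpha}|\Delta f|^2
\end{equation}
for all $\alpha\ge\alpha_0$ and all functions $f\in C_c^\infty(B_{\rho_0}\setminus\{x\})$.

\begin{lemma}\label{lem:local}
There are $\rho\in(0,1)$ and $c,C>0$ with the following property. If $u\in L^2(X,\F)$ solves $Du=0$ and vanishes to order $N$ at $x$, then $\|u\|_{B_\rho}\le Ce^{-cN}\|u\|$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:local} to the components of a section $f$ in a smooth local frame. The Laplacians of the components are $O(|Df|+|\nabla f|+|f|)$, and for large $\alpha$ the last two terms are absorbed by the left hand side. So \eqref{eq:local} holds for sections, with $D$ in place of $\Delta$.

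Fix $\rho<\min(1,\rho_0/3)$. We may assume that $N$ is large, and we take $\alpha=N-1$. Let $f=\chi u$, where $\chi=1$ on $\{2\varepsilon\le r\le2\rho\}$ and $\chi$ is supported in $\{\varepsilon\le r\le3\rho\}$. On $\{\varepsilon\le r\le2\varepsilon\}$ we have $Df=O(\varepsilon^{N-2})$. This region contributes $O(\varepsilon^n)$ to the right hand side. Letting $\varepsilon\to0$ and using \eqref{eq:cacc}, we obtain
\[
w(\rho)^{-1-2\alpha}\|u\|_{B_\rho}^2\le Cw(2\rho)^{2-2\alpha}\|u\|^2 .
\]
Since $w(\rho)<w(2\rho)$, the lemma follows.
\end{proof}

\section{Counting eigensections and their order of vanishing}

In this section, we show that a flat band $\E$ has many jets at every point. We fix $x\in X$. Constants may depend on $x$, $D$ and $\E$, but not on $R$.

\subsection{Eigensections concentrated in a ball}

\begin{prop}\label{prop:count}
There are $\kappa,c>0$ such that for all large $R$ there is a subspace $W_R\subset\E$ with
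\[
\dim W_R\ge c\vol B_R,\qquad \|u\|_{B_R}^2\ge\kappa\|u\|^2\quad\text{for all }u\in W_R .
\]
\end{prop}

\begin{proof}
By elliptic regularity, the orthogonal projection onto $\E$ has a continuous kernel $P(y,z)$. It commutes with the $T_\gamma$. Therefore $\tr P(y,y)$ and the Hilbert--Schmidt norm $|P(y,z)|$ are $\Gamma$-invariant. Let $A$ be the compression to $\E$ of multiplication by the indicator function of $B_R$. Then $0\le A\le1$, and
\[
\tr A=\int_{B_R}\tr P(y,y)\le C_1\vol B_R,\qquad
\tr A^2=\iint_{B_R\times B_R}|P(y,z)|^2 .
\]

Since $\E\neq0$, there is $s>0$ with $\iint_{B_s\times B_s}|P|^2>0$. The balls $\gamma B_s$ have bounded overlap, and $\gamma B_s\subset B_R$ when $d(x,\gamma x)\le R-s$. By cocompactness, the number of such $\gamma$ is at least a constant times $\vol B_{R-s'}$, where $s'=s+\operatorname{diam}(\Gamma\backslash X)$. By the Bishop--Gromov inequality, $\vol B_R\le C\vol B_{R-s'}$ for $R\ge s'+1$. Hence $\tr A^2\ge c_1\vol B_R$ for some $c_1>0$.

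Put $\kappa=c_1/2C_1$, and let $W_R$ be spanned by the eigenvectors of $A$ with eigenvalue at least $\kappa$. Then $\tr A^2\le\dim W_R+\kappa\tr A$, so that $\dim W_R\ge\frac12c_1\vol B_R$.
\end{proof}

\subsection{A Carleman estimate on large balls}
Fix $\beta>b$ and $r_1\in(0,1)$. For parameters $R\ge1$ and $\Lambda\ge1$, define
\begin{equation}\label{eq:weight}
\lambda(r)=\Lambda R\left(\frac{\sinh b(R+2)}{\sinh br}\right)^{\beta/b},
\qquad \varphi(r)=\int_r^{R+2}\lambda(s)\,ds .
\end{equation}
Write $\omega=\coth(br)$. On $\{r_1\le r\le R+2\}$ we have
\[
\varphi'=-\lambda,\qquad\lambda'=-\beta\omega\lambda,\qquad\lambda\ge\Lambda R,
\qquad 1\le\omega\le C .
\]

\begin{prop}\label{prop:carleman}
There are $\Lambda_0$ and $C$, independent of $R$, such that for $\Lambda\ge\Lambda_0$ and every smooth section $f$ supported in $\{r_1\le r\le R+2\}$,
\[
\int\lambda^3e^{2\varphi}|f|^2\le C\int e^{2\varphi}|Df|^2 .
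\]
\end{prop}

\begin{proof}
Put $v=e^\varphi f$, $Y=\nabla\varphi$ and $m=\dv Y$. Then $e^\varphi\nabla^*\nabla e^{-\varphi}=S+A$, where
\[
S=\nabla^*\nabla-\lambda^2,\qquad A=2\nabla_Y+m .
\]
We have $m=\lambda(\beta\omega-\dv\nabla r)$ and $\Hess\varphi=\beta\omega\lambda\,dr^2-\lambda\Hess r$. So Lemma \ref{lem:spheres} gives, on the support of $v$,
\begin{equation}\label{eq:hess}
|\nabla m|\le CR\lambda,\qquad \Hess\varphi\ge-b\omega\lambda\,g .
\end{equation}

We compute $2\re\langle Sv,Av\rangle$. Interchanging two covariant derivatives of $v$ introduces only the curvature of $\F$. Hence, pointwise,
\[
\re\langle\nabla v,\nabla\nabla_Yv\rangle
=\Hess\varphi(\nabla v,\nabla v)+\tfrac12Y|\nabla v|^2+O(\lambda|v||\nabla v|).
\]
Since $\int Y|\nabla v|^2=-\int m|\nabla v|^2$, it follows from \eqref{eq:hess} that
\[
2\re\langle\nabla^*\nabla v,Av\rangle
\ge-4b\int\omega\lambda|\nabla v|^2-CR\int\lambda|v||\nabla v| .
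\]
Moreover
\[
-2\re\langle\lambda^2v,Av\rangle=-2\int\lambda^2\dv(|v|^2Y)
=2\int Y(\lambda^2)|v|^2=4\beta\int\omega\lambda^3|v|^2 .
\]

Next let $\psi=2(\beta+b)\omega\lambda$, so that $\psi+|\nabla\psi|\le C\lambda$. Then
\begin{align*}
\|Sv\|^2&\ge\re\langle Sv,\psi v\rangle-\tfrac14\|\psi v\|^2\\
&\ge2(\beta+b)\int\omega\big(\lambda|\nabla v|^2-\lambda^3|v|^2\big)
-C\int\big(\lambda|v||\nabla v|+\lambda^2|v|^2\big).
\end{align*}
Set $I=\int(\lambda|\nabla v|^2+\lambda^3|v|^2)$. We add the last three estimates and use $\omega\ge1$ and $\lambda\ge\Lambda R$. This gives
\[
\|(S+A)v\|^2\ge\|Sv\|^2+2\re\langle Sv,Av\rangle\ge\big(2(\beta-b)-C/\Lambda\big)I .
\]
Finally, $\|e^\varphi D_1e^{-\varphi}v\|^2\le C\int(|\nabla v|^2+\lambda^2|v|^2)\le CI/\Lambda$. For large $\Lambda$ we conclude that $I\le C\|e^\varphi Df\|^2$.
\end{proof}

\subsection{The order of vanishing}

\begin{thm}\label{thm:order}
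For every $\beta>b$ there is $C$ such that, for all large $R$, no nonzero $u\in W_R$ vanishes at $x$ to order greater than $Ce^{\beta R}$.
\end{thm}

\begin{proof}
Since $\beta>b$ is arbitrary, it suffices to prove the bound $CRe^{\beta R}$. Let $\rho$ be as in Lemma \ref{lem:local}, and take $r_1=\rho/4$. Choose a radial cutoff $\chi$ that equals $1$ on $\{\rho/2\le r\le R+1\}$ and is supported in $\{\rho/4\le r\le R+2\}$. We may arrange that its first two derivatives are bounded independently of $R$.

Apply Proposition \ref{prop:carleman} to $f=\chi u$. The section $Df=[D,\chi]u$ is supported where $\nabla\chi\ne0$, and it is $O(|u|+|\nabla u|)$. Since $\varphi$ is decreasing and $\lambda\ge1$, inequality \eqref{eq:cacc} gives
\[
e^{2\varphi(R)}\|u\|_{B_R\setminus B_{\rho/2}}^2
\le Ce^{2\varphi(\rho/4)}\|u\|_{B_\rho}^2+Ce^{2\varphi(R+1)}\|u\|^2 ,
\]
with $C$ independent of $\Lambda$ and $R$. Now $\varphi(R)\ge0$ and $\varphi(R)-\varphi(R+1)\ge\Lambda$. Hence, for $u\in W_R$,
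\[
\kappa\|u\|^2\le\|u\|^2_{B_R}\le Ce^{2\varphi(\rho/4)}\|u\|_{B_\rho}^2+Ce^{-2\Lambda}\|u\|^2 .
\]

Fix $\Lambda\ge\Lambda_0$ with $Ce^{-2\Lambda}\le\kappa/2$. By \eqref{eq:weight}, $\varphi(\rho/4)\le CRe^{\beta R}$. Therefore
\[
\|u\|_{B_\rho}\ge\exp(-CRe^{\beta R})\,\|u\| .
\]
Comparison with Lemma \ref{lem:local} completes the proof.
\end{proof}

Let $j^k_x$ denote the $k$-jet at $x$, and put $d_k(x)=\dim j_x^k\E$.

\begin{cor}\label{cor:jets}
For every $x\in X$ and every $s<h/b$, one has $d_k(x)\ge k^s$ for all large $k$.
\end{cor}

\begin{proof}
Choose $\beta>b$ with $s<h/\beta$, and define $R$ by $Ce^{\beta R}=k$, with $C$ as in Theorem \ref{thm:order}. Then $j_x^k$ is injective on $W_R$. So $d_k(x)\ge c\vol B_R$, and this is at least $k^s$ for large $k$ by the definition of $h$.
\end{proof}

\section{The characteristic variety and the Bernstein inequality}

In this section, we show that at a generic point the jets of $\E$ are governed by a finitely generated module over a polynomial ring. Corollary \ref{cor:jets} then becomes a statement about the dimension of its support.

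\subsection{Leading terms}
If $u$ vanishes to order $k$ at $x$, its Taylor term of degree $k$ is a well defined homogeneous polynomial on $T_xX$ with values in $\F_x$. Let $G_k(x)$ be the vector space of these polynomials, as $u$ runs over the elements of $\E$ that vanish to order $k$ at $x$. Then
\begin{equation}\label{eq:sum}
d_k(x)=\sum_{i=0}^k\dim G_i(x).
\end{equation}
If $u$ has leading term $p$ of degree $k$, the term of degree $k-2$ in $Du$ is $-\sum\partial_j^2p$ in orthonormal coordinates. So $G_k(x)$ consists of harmonic polynomials.

Each function $d_k$ on $X$ is bounded, integer valued and lower semicontinuous. It is therefore locally constant on a dense open set. We call $x$ {\em regular} if it lies in all of these sets. By Baire's theorem the regular points are dense.

\begin{lemma}\label{lem:diff}
If $x$ is regular, $k\ge1$ and $p\in G_k(x)$, then $\partial_jp\in G_{k-1}(x)$ for $j=1,\dots,n$.
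\end{lemma}

\begin{proof}
We work in local coordinates and a local frame. Let $u\in\E$ have leading term $p$. Choose a finite dimensional subspace $L\subset\E$ that contains $u$ and satisfies $j_x^{k-1}L=j_x^{k-1}\E$.

For $y$ near $x$, the rank of $j_y^{k-1}$ on $L$ is at least $d_{k-1}(x)$ by semicontinuity. It is also at most $d_{k-1}(y)=d_{k-1}(x)$. So the kernels of these maps form a smooth vector bundle near $x$. Hence there is a smooth map $y\mapsto u_y\in L$ with $u_x=u$ and
\[
(\partial^\alpha u_y)(y)=0\qquad\text{for }|\alpha|\le k-1 .
\]
Let $\dot u\in L$ be the derivative of $u_y$ with respect to $y_j$ at $y=x$. Differentiating the identity above gives
\[
(\partial^\alpha\dot u)(x)=-(\partial^\alpha\partial_ju)(x)\qquad\text{for }|\alpha|\le k-1 .
\]
Thus $-\dot u\in\E$ vanishes to order $k-1$ at $x$, and its term of degree $k-1$ is $\partial_jp$.
\end{proof}

\subsection{The characteristic variety}
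Let $x$ be regular, and let $\mathcal S=\C[\zeta_1,\dots,\zeta_n]$ be the ring of polynomials on $T_x^*X\otimes\C$. It acts on polynomials on $T_xX$ by $\zeta_j\mapsto\partial_j$. This identifies $\mathcal S_k\otimes\F_x^*$ with the dual of the space of $\F_x$-valued homogeneous polynomials of degree $k$.

Let $\mathcal I_k\subset\mathcal S_k\otimes\F_x^*$ be the annihilator of $G_k(x)$. By Lemma \ref{lem:diff}, $\mathcal I=\bigoplus_k\mathcal I_k$ is a graded submodule. So
\[
\mathcal M_x=(\mathcal S\otimes\F_x^*)/\mathcal I
\]
is a finitely generated graded $\mathcal S$-module. Its piece of degree $k$ has dimension $\dim G_k(x)$.

\begin{defn*}
The {\em characteristic variety} $\Char_x(\E)\subset T_x^*X\otimes\C$ is the support of $\mathcal M_x$.
\end{defn*}

Since leading terms are harmonic, $q=\zeta_1^2+\dots+\zeta_n^2$ annihilates $\mathcal M_x$. Thus $\Char_x(\E)$ lies in the null cone $\{q=0\}$. We now come to the main theorem.

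\begin{thm}[Bernstein inequality]\label{thm:main}
Let $\E$ be a flat band of $D$. At every regular point $x$,
\[
\frac hb\ \le\ \dim_\C\Char_x(\E)\ \le\ n-1 .
\]
If \eqref{eq:threshold} holds, then $\Char_x(\E)$ is the whole null cone.
\end{thm}

\begin{proof}
Theorem \ref{thm:order} shows that $\E$ has a nonzero jet at $x$, so $\mathcal M_x\ne0$. By \eqref{eq:sum} and the Hilbert--Serre theorem \cite[Chapter 12]{Ei}, $d_k(x)$ agrees for large $k$ with a polynomial in $k$ of degree $\dim\Char_x(\E)$. By Corollary \ref{cor:jets} this degree is at least $h/b$. The upper bound is the dimension of the null cone.

For $n\ge3$ the polynomial $q$ is irreducible. Every proper subvariety of the null cone then has dimension at most $n-2$, which is less than $h/b$ under \eqref{eq:threshold}.
\end{proof}

\begin{cor}\label{cor:symbol}
Assume \eqref{eq:threshold}. Let $Q$ be a smooth differential operator of order at most $m$ on an open set $U\subset X$, from sections of $\F$ to sections of any vector bundle. Suppose that $Qu=0$ on $U$ for all $u$ in a flat band. Then the order $m$ symbol $\sigma_Q(x,\zeta)$ has a nonzero kernel for every $x\in U$ and every complex null covector $\zeta$ at $x$.
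\end{cor}

\begin{proof}
Let $x\in U$ be regular. If $u\in\E$ has leading term $p\in G_m(x)$, then $0=Qu(x)=\sigma_Q(x,\partial)p$. So the rows of $\sigma_Q(x,\cdot)$ lie in $\mathcal I$, and $\mathcal M_x$ is a quotient of the cokernel of the transposed symbol. Hence $\sigma_Q(x,\zeta)$ fails to be injective at each point of $\Char_x(\E)$, which is the whole null cone.

Failure of injectivity is a closed condition. Since every null covector over $U$ is a limit of null covectors at regular points, the corollary follows.
\end{proof}

\section{Applications to magnetic Schr\"odinger operators}

In this section, we specialize to line bundles, where the characteristic variety determines all the jets. We then give examples showing that the hypotheses are needed.

\subsection{Scalar operators}
Condition \eqref{eq:threshold} holds on $\Hy^n$ for all $n\ge3$. More generally, it holds whenever $n\ge 3$ and $-b^2\le K\le-a^2$ with $(n-1)a>(n-2)b$. In dimension three, this covers every strictly $\frac14$-pinched metric.

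\begin{thm}\label{thm:scalar}
Assume \eqref{eq:threshold}. Let $\F$ be a line bundle and let $\E$ be a flat band of $D$.
\begin{enumerate}
\item Let $x$ be regular, and let $f$ be a smooth section near $x$ such that $Df$ vanishes to order $k-1$ at $x$. Then $j_x^kf=j_x^ku$ for some $u\in\E$.
\item Let $Q$ be a smooth differential operator of finite order on an open set $U$, with $Qu=0$ on $U$ for all $u\in\E$. Then $Q=Q'D$ on $U$ for some smooth differential operator $Q'$.
\end{enumerate}
\end{thm}

\begin{proof}
At a regular point, $\mathcal I$ is an ideal of $\mathcal S$ that contains $q$. By Theorem \ref{thm:main} it vanishes on the null cone. Since $q$ is irreducible, the Nullstellensatz gives $\mathcal I=(q)$. Therefore $G_i(x)$ is the space of all harmonic homogeneous polynomials of degree $i$, for every $i$.

To prove (1), suppose that $i\le k$ and that $f-u$ vanishes to order $i$ at $x$ for some $u\in\E$. For $i=0$ this holds with $u=0$. Since $D(f-u)=Df$ vanishes to order $i-1$, the term of degree $i$ in $f-u$ is harmonic. It therefore lies in $G_i(x)$. Correcting $u$ by an element of $\E$ makes $f-u$ vanish to order $i+1$, and (1) follows by induction.

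To prove (2), let $Q$ have order at most $m$. By Corollary \ref{cor:symbol}, its symbol vanishes on the null cone at every point of $U$, so it is divisible by $q$. If $m\le1$, the symbol is zero. If $m\ge2$, the quotient is smooth in $x$, because multiplication by $q$ is an injective map of vector bundles. In that case there is an operator $Q_1$ of order $m-2$ such that $Q-Q_1D$ has order at most $m-1$, and $Q-Q_1D$ still annihilates $\E$. Induction on $m$ completes the proof.
\end{proof}

\begin{cor}[Absence of Landau levels]\label{cor:landau}
Assume \eqref{eq:threshold}, and let $\F$ be a line bundle.
\begin{enumerate}
\item Let $Q$ be a smooth differential operator that intertwines the $T_\gamma$ with a projective action on its target bundle. If $Q$ is not of the form $Q'D$, then the system $Du=0$, $Qu=0$ has no nonzero $L^2$ solution.
\item If $D=\sum_{j=1}^lQ_j^*Q_j$ for some smooth first order operators $Q_j$, then $D$ has trivial $L^2$ kernel.
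\item Let $\E$ be a flat band, and let $f$ be a smooth function on a connected open set. If $D(fu)=0$ there for all $u\in\E$, then $f$ is constant.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The $L^2$ solutions of the system form a closed invariant subspace. If it were nonzero, it would be a flat band contradicting Theorem \ref{thm:scalar}(2).

(2) Let $u\in L^2$ solve $Du=0$, and let $\chi\in C_c^\infty(X)$ be real. The symbols of the $Q_j$ are bounded on unit covectors, because the symbol of $D$ is $|\xi|^2$. Hence
\[
0=\re\langle Du,\chi^2u\rangle\ge\sum_j\Big(\|\chi Q_ju\|^2-C\sup|\nabla\chi|\,\|u\|\,\|\chi Q_ju\|\Big).
\]
Letting $\chi\to1$ with $\sup|\nabla\chi|\to0$ gives $Q_ju=0$ for all $j$. If the $L^2$ kernel were nonzero, Theorem \ref{thm:scalar}(2) would force each of the first order operators $Q_j$ to vanish, which is impossible.

(3) The first order operator $[D,f]$ annihilates $\E$, so it is zero. Its symbol is a nonzero multiple of $df$.
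\end{proof}

\begin{rems*}
(i) Part (3) concerns the property of Landau levels on which the Laughlin wave functions are built, namely that multiplication by a holomorphic coordinate preserves the equation. This is the idea behind ``vortexability'' in \cite{LVP}. Under \eqref{eq:threshold}, no scalar flat band has this property, even locally.

(ii) Theorem \ref{thm:scalar} and Corollary \ref{cor:landau} depend only on the conformal class of the metric. Indeed, multiplying $D$ by a $\Gamma$-invariant conformal factor gives an operator of the same form for the other metric, and the two $L^2$ norms are equivalent. So these results hold for every metric conformal to a hyperbolic one in dimension $n\ge3$, whatever its curvature.
\end{rems*}

\subsection{Examples of equality}
Let $X$ be the unit ball in $\C^m$, with the complex hyperbolic metric of holomorphic sectional curvature $-4$. Then $n=2m$, $b=2$ and $h=2m$. For real $s>m$, give the trivial line bundle the Hermitian metric $|f|^2(1-|z|^2)^s$ and its Chern connection. Any cocompact lattice of holomorphic isometries acts projectively on this bundle.

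By the Bochner--Kodaira formula, $\nabla^*\nabla-E=2\bar\partial^*\bar\partial$ for a constant $E$. The $L^2$ kernel $\E$ is the lowest Landau level. It consists of holomorphic functions, and it contains all holomorphic polynomials, since the volume form is a multiple of $(1-|z|^2)^{-m-1}$ times Lebesgue measure. So $G_k(x)$ is the space of holomorphic homogeneous polynomials of degree $k$, and
\[
\dim\Char_x(\E)=m=h/b .
\]
Thus Theorem \ref{thm:main} is sharp in every even dimension. This flat band is annihilated by $\bar\partial$. The case $m=1$ therefore shows that the hypothesis $n\ge3$ is needed in Theorem \ref{thm:scalar}. In the case $m=2$ we have $h=(n-2)b$, so the inequality in \eqref{eq:threshold} cannot be relaxed.

Next let $X=\Hy^{2m}$, and let $D$ be the Hodge Laplacian on $m$-forms. Its $L^2$ kernel is nonzero \cite{Do}. Here $h/b=n-1$, so both inequalities of Theorem \ref{thm:main} are equalities. These forms are closed and coclosed, which shows that Theorem \ref{thm:scalar} does not extend to bundles of higher rank. Corollary \ref{cor:symbol} is what remains of it in that case.

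We end with the statement that we have not been able to prove. By Theorem \ref{thm:scalar}, a counterexample would have to be of a quite different nature from the Landau levels.

\begin{conj*}[Thomas's theorem on hyperbolic space]
Let $n\ge3$. No Schr\"odinger operator on $\Hy^n$, with smooth magnetic field and potential invariant under a cocompact lattice, has an $L^2$ eigenfunction.
\end{conj*}

\end{document}
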